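# A short proof that nodal sets of finite order lie on Sobolev graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Becker-Kahn and Hanin proved that near a zero of order $k$, the nodal set of a smooth function lies on $k$ graphs of class $W^{1,p}$ for some $p>1$, uniformly in smooth families. Existing proofs combine the Malgrange preparation theorem with the Parusiński–Rainer theorem on roots of polynomials. We give a short, elementary proof that uses neither result and yields the sharp range $p<k/(k-1)$. We also prove the companion theorem on sweepouts directly.

## 1. Introduction

Let $U\subset\mathbb R^{n+1}$ be open and let $\Theta$ be a compact smooth manifold, possibly with boundary. Let $F\in C^\infty(U\times\Theta)$ be real-valued, and write $f^\theta=F(\cdot,\theta)$. The *vanishing order* of a function at a point is the least order of a derivative that is nonzero there. If the order is $0$ there are no zeros nearby, so we consider orders $k\ge1$. For $k=1$, read $k/(k-1)$ as $\infty$.

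**Theorem 1.** *Suppose $f^{\theta_0}$ has vanishing order $k<\infty$ at $x_0$. Then there are a ball $B$ about $x_0$, a neighbourhood $V$ of $\theta_0$, a hyperplane $H$, and functions $u_1^\theta,\dots,u_k^\theta:H\to H^\perp$ such that*
$$
\{f^\theta=0\}\cap B\subset\bigcup_{i=1}^k\operatorname{graph}(u_i^\theta)\qquad\text{for all }\theta\in V,
$$
*and*
$$
\sup_{i,\ \theta\in V}\|u_i^\theta\|_{W^{1,p}(H)}<\infty\qquad\text{for every }1\le p<\frac{k}{k-1}.
$$
*Each $u_i^\theta(y)$ is jointly continuous in $(y,\theta)$.*

### Previous results

Theorem 1, with an unspecified exponent $p>1$, is due to Beck, Becker-Kahn and Hanin [BBH, Theorem 1]. They use Malgrange preparation to replace $f^\theta$ by a polynomial in one variable with smooth coefficients. They then select the roots continuously and apply the theorem of Parusiński and Rainer [PR16] that continuous roots are of class $W^{1,p}$. That theorem carries the difficulty, and its proof uses resolution of singularities.

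Parusiński and Rainer later obtained the optimal range $p<k/(k-1)$, for coefficients of class $C^{k-1,1}$, without resolution of singularities [PR18]. That proof is a long induction on the degree. It uses splittings of polynomials, special interval coverings, and the estimates of Ghisi and Gobbino [GG] for radicals. Colombini, Orrù and Pernazza [COP] gave another proof that continuous roots are absolutely continuous.

The simplest route to Theorem 1 that I know of in the literature is Malgrange preparation followed by [PR18]. It gives the range of exponents stated above; see Rainer [R] and the survey [PR23, §6.1].

### What is new

The contribution is the proof. It uses no preparation theorem, no selection theorem and no earlier result on the regularity of roots. Its tools are one-variable calculus, a resultant, and truncation of a Fourier series.

The idea is to estimate second differences instead of first derivatives. A root $u$ is $1/k$-Hölder, so its first difference $\Delta_hu$ has size $h^{1/k}$. If $u$ were algebraic, then $\Delta_hu$ would be algebraic too and could oscillate only a bounded number of times. Taking a second difference would then gain a full factor $h$ in $L^1$. For a smooth equation, $u$ lies within $O(h^2)$ of an algebraic function of degree $O(h^{-\varepsilon})$, so almost nothing is lost. This gives
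$$
\|\Delta_h^2u\|_{L^p}\le Ch^{\sigma}\qquad\text{for every }\sigma<\frac1p+\frac1k .
$$
We can take $\sigma>1$ exactly when $p<k/(k-1)$. The estimate is then stronger than a $W^{1,p}$ bound, and I have not found it in the literature.

The argument uses derivatives of high order, which Theorem 1 provides. It does not recover the $C^{k-1,1}$ result of [PR18].

Two ideas are borrowed. The graphs are an adaptation to differentiable functions of the *virtual roots* of González-Vega, Lombardi and Mahé [GLM]. Transferring algebraic counting bounds to smooth functions by polynomial approximation is a method of Yomdin [Y].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 shows that no choice of hyperplane improves the exponent. Section 5 proves the sweepout theorem of [BBH].

## 2. Three lemmas

Throughout, $I=[-1,1]$.

### Stable substitutes for the zeros

Real zeros can disappear under perturbation, so we include them in a list of $k$ points that cannot. Let
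$$
G_k=\{g\in C^k(I):g^{(k)}\ge1\},
$$
a convex set, with the distance given by $\|g\|_{C^k}=\max_{j\le k}\sup_I|g^{(j)}|$.

**Lemma 2.** *For $k\ge1$ there are maps $\rho_1\le\dots\le\rho_k$ from $G_k$ to $I$ such that:*

- (a) *every zero of $g$ is one of the points $\rho_i(g)$;*
- (b) *each $\rho_i(g)$ is $\pm1$ or a zero of one of $g,g',\dots,g^{(k-1)}$;*
- (c) $|\rho_i(g)-\rho_i(\tilde g)|\le C_k\|g-\tilde g\|_{C^k}^{1/k}$.

*Proof.* We first construct continuous maps satisfying (a) and (b), by induction on $k$. For $k=0$ there are no zeros and no maps to construct.

Let $g\in G_k$. The $k-1$ points attached to $g'\in G_{k-1}$ cut $I$ into consecutive closed intervals $J_1(g),\dots,J_k(g)$, some possibly single points. By (a) for $g'$, the function $g$ is strictly monotone on each of them. So $|g|$ has a unique minimum point on $J_i(g)$, which we call $\rho_i(g)$. It is the zero of $g$ in $J_i(g)$ if there is one, and an endpoint otherwise. This gives (a) and (b).

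If $g_m\to g$, the endpoints of $J_i(g_m)$ converge to those of $J_i(g)$. Every limit point of $\rho_i(g_m)$ therefore minimizes $|g|$ on $J_i(g)$, and so equals $\rho_i(g)$. Thus $\rho_i$ is continuous.

For (c), put $\delta=\|g-\tilde g\|_{C^k}$. We may assume $\delta\le1$. As we move along the segment from $g$ to $\tilde g$, the map $\rho_i$ takes every value strictly between $\rho_i(g)$ and $\rho_i(\tilde g)$. By (b), each such value lies in one of the compact sets
$$
E_j=\{t\in I:|g^{(j)}(t)|\le\delta\},\qquad 0\le j<k.
$$
It therefore suffices to show $|E_j|\le C_k\delta^{1/k}$. This is the classical sublevel set estimate (see [CCW]), whose proof we recall.

Put $m=k-j$ and $\ell=|E_j|/m$, and assume $\ell>0$. Choose $t_0<\dots<t_m$ in $E_j$ with $|E_j\cap[-1,t_a]|=a\ell$. These points are at least $\ell$ apart. By the mean value theorem for divided differences, there is $\xi\in I$ with
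$$
\frac1{m!}\le\frac{g^{(k)}(\xi)}{m!}=\sum_{a=0}^m\frac{g^{(j)}(t_a)}{\prod_{b\ne a}(t_a-t_b)}\le\frac{(m+1)\delta}{\ell^{m}}.
$$
Hence $|E_j|=m\ell\le C_k\delta^{1/m}\le C_k\delta^{1/k}$. ∎

### Second differences of algebraic functions

Write $\Delta_hv(s)=v(s+h)-v(s)$ and $\Delta_h^2=\Delta_h\Delta_h$.

**Lemma 3.** *Let $v:I\to\mathbb R$ be continuous. Suppose $Q(s,v(s))=0$ on $I$, where $Q$ is a nonzero polynomial of degree at most $D$. Then for $0<h\le\frac14$,*
$$
\int_{-1/2}^{1/2}|\Delta_h^2v|\,ds\le4D^2\,h\sup_{[-1,1-h]}|\Delta_hv|.
$$

*Proof.* Put $w=\Delta_hv$. We claim that $w$ takes all but finitely many values at most $2D^2$ times.

Let $a(s)t^d$ be the leading term of $Q(s,t)$ in $t$. We have $d\ge1$, since $Q$ is nonzero and vanishes on a graph. Consider the resultant
$$
R(s,c)=\operatorname{Res}_t\bigl(Q(s,t),\,Q(s+h,t+c)\bigr).
$$
It is a $2d\times2d$ Sylvester determinant, so it is a polynomial of degree at most $2D^2$ in $s$. If $w(s)=c$, the two polynomials have the common root $t=v(s)$, so $R(s,c)=0$.

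Fix $s_0$ with $a(s_0)a(s_0+h)\ne0$. Then $R(s_0,c)=0$ only if $c$ is the difference of a complex root of $Q(s_0+h,\cdot)$ and a complex root of $Q(s_0,\cdot)$. Apart from these finitely many $c$, the polynomial $R(\cdot,c)$ is nonzero. This proves the claim.

If $c$ lies between $w(s)$ and $w(s+h)$, then $[s,s+h]$ meets $w^{-1}(c)$. For all but finitely many $c$, the set of such $s$ therefore has measure at most $2D^2h$. The set is empty if $|c|>\sup|w|$. By Fubini's theorem, as in Banach's indicatrix formula,
$$
\int_{-1/2}^{1/2}|w(s+h)-w(s)|\,ds
=\int_{\mathbb R}\bigl|\{|s|\le\tfrac12: c\text{ lies between }w(s)\text{ and }w(s+h)\}\bigr|\,dc
\le 2D^2h\cdot2\sup|w|. \qquad ∎
$$

### Polynomial approximation

Let $K=I^{n+1}$. A set $\mathcal F\subset C^\infty(K)$ is *bounded* if it is bounded in every $C^m$ norm. The next lemma is a standard weak form of Jackson's theorem.

**Lemma 4.** *Let $\mathcal F\subset C^\infty(K)$ be bounded and let $k,m\in\mathbb N$. There is $C$ such that, for every $f\in\mathcal F$ and every real $N\ge1$, some real polynomial $P$ of degree at most $N$ satisfies $\|f-P\|_{C^k(K)}\le CN^{-m}$.*

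*Proof.* The function $f(\cos\phi_1,\dots,\cos\phi_{n+1})$ is smooth, periodic and even in each variable. Its cosine series reads
$$
f(x)=\sum_\nu c_\nu\,T_{\nu_1}(x_1)\cdots T_{\nu_{n+1}}(x_{n+1}),
$$
where $T_l(\cos\phi)=\cos l\phi$ defines the Chebyshev polynomials. Integration by parts gives $|c_\nu|\le C_L(1+|\nu|)^{-L}$ for every $L$, uniformly on $\mathcal F$.

Differentiating the definition gives $T_l'=l\sum_{a=0}^{l-1}T_{|l-1-2a|}$. By induction on $j$, it follows that $|T_l^{(j)}|\le l^{2j}$ on $I$ for $j\ge1$. So the term indexed by $\nu$ has $C^k$ norm at most $C_L(1+|\nu|)^{2k-L}$. Take $L$ large, and let $P$ be the sum of the terms with $|\nu|=\sum_j\nu_j\le N$. ∎

## 3. Proof of Theorem 1

**Step 1: the graphs.** Translate so that $x_0=0$. The degree $k$ term in the Taylor series of $f^{\theta_0}$ is nonzero at some unit vector. So there are orthonormal coordinates $(y,t)\in\mathbb R^n\times\mathbb R$ with $\partial_t^kf^{\theta_0}(0)\ne0$. Let $H=\{t=0\}$.

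After dilating the coordinates and multiplying $F$ by a constant, we may assume that $K\subset U$ and that
$$
\partial_t^kf^\theta\ge2\quad\text{on }K
$$
for all $\theta$ in a compact neighbourhood $V$ of $\theta_0$. The family $\{f^\theta:\theta\in V\}$ is bounded in $C^\infty(K)$. Define
$$
u_i^\theta(y)=\rho_i\bigl(f^\theta(y,\cdot)\bigr),\qquad y\in I^n.
$$
By Lemma 2, these functions are jointly continuous and their graphs cover the zeros of $f^\theta$ in $K$.

It suffices to bound them in $W^{1,p}(\Omega)$, where $\Omega=(-\frac12,\frac12)^n$. Indeed, we can then multiply them by a fixed cutoff in $C_c^\infty(\Omega)$ equal to $1$ on $\{|y|\le\frac14\}$, and take $B=B_{1/4}(0)$.

Fix $i$, $\theta$ and a coordinate vector $e$ of $\mathbb R^n$. Write $f=f^\theta$, $u=u_i^\theta$ and $\Delta_hu(y)=u(y+he)-u(y)$. Constants below are independent of $i$, $\theta$ and $h$. By Lemma 2(c),
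$$
|\Delta_hu|\le Ch^{1/k}\tag{1}
$$
wherever the left side is defined.

**Step 2: second differences.** We show that for all $1\le p<\infty$ and $\varepsilon>0$,
$$
\int_\Omega|\Delta_h^2u|^p\,dy\le C\,h^{1+p/k-2\varepsilon},\qquad 0<h\le\tfrac14.\tag{2}
$$
Since $|u|\le1$, it is enough to treat $h$ below a threshold independent of $\theta$.

Apply Lemma 4 with $N=h^{-\varepsilon}$ and $m\ge2k/\varepsilon$. It gives a polynomial $P$ with
$$
\deg P\le h^{-\varepsilon},\qquad\|f-P\|_{C^k(K)}\le Ch^{2k}.
$$
For small $h$ we have $\partial_t^kP\ge1$ on $K$, so $v(y)=\rho_i(P(y,\cdot))$ is defined and continuous. By Lemma 2(c) and (1),
$$
|u-v|\le Ch^2,\qquad|\Delta_hv|\le Ch^{1/k}.
$$
By Lemma 2(b), $Q(y,v(y))=0$, where
$$
Q(y,t)=(1-t^2)\prod_{j=0}^{k-1}\partial_t^jP(y,t),\qquad\deg Q\le kh^{-\varepsilon}+2.
$$
Since $\partial_t^kP\ge1$, the polynomial $Q(y,\cdot)$ is nonzero for every $y\in I^n$. We may therefore apply Lemma 3 to $v$ on each line parallel to $e$. Integrating over these lines gives
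$$
\int_\Omega|\Delta_h^2u|\le\int_\Omega|\Delta_h^2v|+Ch^2\le Ch^{1+1/k-2\varepsilon}.
$$
By (1) we also have $|\Delta_h^2u|^{p-1}\le Ch^{(p-1)/k}$. Together these prove (2).

**Step 3: the derivative.** Let $1\le p<k/(k-1)$, so that $1+p/k>p$. For small $\varepsilon$, (2) gives $\|\Delta_h^2u\|_{L^p(\Omega)}\le Ch^{1+\eta}$ with some $\eta>0$. Hence
$$
\Bigl\|\frac{\Delta_{2h}u}{2h}-\frac{\Delta_hu}{h}\Bigr\|_{L^p(\Omega)}=\frac{\|\Delta_h^2u\|_{L^p(\Omega)}}{2h}\le Ch^\eta .
$$
These bounds are summable over $h=2^{-j}$, $j\ge2$; this is Marchaud's telescoping argument. The first quotient, at $h=\frac12$, is bounded by $4$. So along this sequence the quotients $\Delta_hu/h$ converge in $L^p(\Omega)$ to a function of norm at most $C$.

They also converge to $\partial_eu$ in the sense of distributions. Thus $\|\partial_eu\|_{L^p(\Omega)}\le C$ for every coordinate vector $e$, uniformly in $i$ and $\theta$. ∎

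## 4. The exponent is sharp for every hyperplane

A remark in [BBH] suggests that a good choice of $H$ might give better regularity. For families, no choice improves the exponent. Let $k\ge2$ and take
$$
f^\theta(x)=x_{n+1}^k-\theta\cdot x,\qquad|\theta|\le1,\qquad x_0=0,\quad\theta_0=0.
$$
Let $H$ be any hyperplane, which we may translate to pass through $0$. Choose orthonormal coordinates $(y,t)$ with $H=\{t=0\}$, and write $x_{n+1}=at+b\cdot y$. Every neighbourhood of $\theta_0$ contains a $\theta$ with $\theta\cdot x=\delta y_1$ for some $\delta>0$.

If $a=0$, the zero set of $f^\theta$ contains the $t$-axis, and finitely many graphs cannot cover it near $0$.

If $a\ne0$, the zero set contains the graph of
$$
\varphi(y)=\frac{(\delta y_1)^{1/k}-b\cdot y}{a},\qquad y_1>0.
$$
Suppose the graphs of finitely many $u_i\in W^{1,p}$ cover it over a half-ball $\{|y|<r,\ y_1>0\}$. Since $\nabla\varphi=\nabla u_i$ almost everywhere on $\{\varphi=u_i\}$, we get $\nabla\varphi\in L^p$ on that half-ball. This forces $p<k/(k-1)$.

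## 5. Nodal sets as sweepouts

The other principal result of [BBH] is derived there from Theorem 1 and a measure estimate of Bär [B], which also uses Malgrange preparation. Both inputs can be replaced by Rolle's theorem, because only a perimeter bound is needed. Counting zeros along lines is the idea behind Bär's estimate, and the topological step below follows [BBH].

Let $M^{n+1}$ be a closed Riemannian manifold, and let $\mathcal Z_n(M;\mathbb Z_2)$ be its space of mod 2 cycles with the flat topology. In this section $p$ is a positive integer. Following [MN], a continuous map $\Phi:X\to\mathcal Z_n(M;\mathbb Z_2)$ on a finite cubical complex is an *admissible $p$-sweepout* if there is $\lambda\in H^1(X;\mathbb Z_2)$ such that:

1. for each loop $\gamma$ in $X$, the loop $\Phi\circ\gamma$ is noncontractible exactly when $\lambda(\gamma)\ne0$;
2. $\lambda^p\ne0$;
3. $\sup_{\xi\in X,\,x\in M}\|\Phi(\xi)\|(B_r(x))\to0$ as $r\to0$.

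As in [BBH], we use Almgren's description of loops of cycles ([A]; see [MN, §3]). For a continuous loop $\Psi$ and a sufficiently fine partition $(s_j)$, there are unique $(n+1)$-chains $A_j$ of small mass with $\partial A_j=\Psi(s_{j+1})-\Psi(s_j)$. The loop is noncontractible exactly when $\sum_jA_j\ne0$ in $H_{n+1}(M;\mathbb Z_2)$.

**Theorem 5** ([BBH, Theorem 2]). *Let $f_0,\dots,f_p\in C^\infty(M)$. Suppose that $f^\theta=\sum_j\theta_jf_j$ has finite vanishing order at every point, for every $\theta\in S^p$. Then $\Phi([\theta])=\partial\{f^\theta<0\}$ defines an admissible $p$-sweepout on $\mathbb{RP}^p$.*

*Proof.* Put $E_\theta=\{f^\theta<0\}$. Fix $(x_0,\theta_0)\in M\times S^p$, and let $k\ge0$ be the vanishing order of $f^{\theta_0}$ at $x_0$. In a chart, the leading Taylor term is nonzero on a nonempty open set of vectors, and hence on every vector of some basis. Use this basis as coordinate axes. Then $\partial_j^kf^\theta\ne0$ for all $j$ on a cube $W$ about $x_0$, for all $\theta$ near $\theta_0$.

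By Rolle's theorem, $f^\theta$ has at most $k$ zeros on each coordinate segment in $W$. In particular its zero set has measure zero. Let $W'\subset W$ be a coordinate cube of side $r$, and let $\psi\in C_c^1(W')$ with $|\psi|\le1$. Integrating along segments gives
$$
\Bigl|\int_{E_\theta}\partial_j\psi\,dx\Bigr|\le kr^n .
$$
So $E_\theta$ has Euclidean perimeter at most $(n+1)kr^n$ in $W'$. By compactness of $M\times S^p$, there are $C,r_0>0$ with
$$
\|\partial E_\theta\|(B_r(x))\le Cr^n\qquad\text{for all }x\in M,\ \theta\in S^p,\ r\le r_0 .
$$
Thus $\partial E_\theta$ is a cycle of finite mass, and condition 3 holds.

Since the zero sets are null, $E_\theta+E_{-\theta}=M$ as mod 2 chains, so $\Phi$ is well defined. For the same reason, dominated convergence shows that $\theta\mapsto\mathbf 1_{E_\theta}$ is continuous in $L^1$. Hence $\Phi$ is continuous in the flat topology.

Let $\lambda$ generate $H^1(\mathbb{RP}^p;\mathbb Z_2)$, so that condition 2 holds. A loop $\gamma$ lifts to a path $\theta:[0,1]\to S^p$ with $\theta(1)=\pm\theta(0)$, and the minus sign occurs exactly when $\lambda(\gamma)\ne0$. By $L^1$ continuity and uniqueness, Almgren's chains for a fine partition are $A_j=E_{\theta(s_{j+1})}+E_{\theta(s_j)}$. Their sum is $E_{\theta(1)}+E_{\theta(0)}$, which is $M$ for the minus sign and $0$ for the plus sign. This is condition 1. ∎

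## References

[A] F. J. Almgren, *The homotopy groups of the integral cycle groups*, Topology 1 (1962), 257–299.

[B] C. Bär, *Zero sets of solutions to semilinear elliptic systems of first order*, Invent. Math. 138 (1999), 183–202.

[BBH] T. Beck, S. Becker-Kahn, B. Hanin, *Nodal sets of smooth functions with finite vanishing order and p-sweepouts*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1604.04307.

[CCW] A. Carbery, M. Christ, J. Wright, *Multidimensional van der Corput and sublevel set estimates*, J. Amer. Math. Soc. 12 (1999), 981–1015.

[COP] F. Colombini, N. Orrù, L. Pernazza, *On the regularity of the roots of a polynomial depending on one real parameter*, Rend. Lincei Mat. Appl. 28 (2017), 747–775.

[GG] M. Ghisi, M. Gobbino, *Higher order Glaeser inequalities and optimal regularity of roots of real functions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013); arXiv:1107.2694.

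[GLM] L. González-Vega, H. Lombardi, L. Mahé, *Virtual roots of real polynomials*, J. Pure Appl. Algebra 124 (1998); arXiv:1712.01952.

[MN] F. C. Marques, A. Neves, *Existence of infinitely many minimal hypersurfaces in positive Ricci curvature*, Invent. Math. 209 (2017), 577–616.

[PR16] A. Parusiński, A. Rainer, *Regularity of roots of polynomials*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 481–517.

[PR18] A. Parusiński, A. Rainer, *Optimal Sobolev regularity of roots of polynomials*, Ann. Sci. Éc. Norm. Supér. (4) 51 (2018); arXiv:1506.01512.

[PR23] A. Parusiński, A. Rainer, *Perturbation theory of polynomials and linear operators*, arXiv:2308.01299.

[R] A. Rainer, *Quantitative tame properties of differentiable functions with controlled derivatives*, arXiv:2208.04006.

[Y] Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983), 495–515.
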